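\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb, amsthm, amsmath}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newtheorem{innercustomthm}{Theorem}
\newenvironment{repthm}[1]
  {\renewcommand\theinnercustomthm{#1}\innercustomthm}
  {\endinnercustomthm}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\Glue}{\operatorname{Glue}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\gap}{\operatorname{gap}}

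\title[Schur positivity and Hilbert's tenth problem]{Littlewood--Richardson Coefficients, Hilbert's Tenth Problem, and Schur Positivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that no algorithm decides whether $s_\nu s_\rho-s_\lambda s_\mu$ is Schur positive for all partitions obeying a given system of homogeneous linear inequalities, even when the number of parts is fixed. The Lam--Postnikov--Pylyavskyy inequality, recently proved by Speyer, is a statement of this form. Our main tool is a gluing operation under which the largest ratio of Littlewood--Richardson coefficients is multiplicative. It allows us to encode the sign of an arbitrary integer polynomial, and it works for all classical Lie algebras. We also show that linear inequalities and congruences cannot characterize Schur positivity once nine parts are allowed, and that testing a single difference is $\#\mathrm{P}$-hard.
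\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The Littlewood--Richardson coefficients are defined by $s_\lambda s_\mu=\sum_\kappa c_{\lambda,\mu}^\kappa s_\kappa$. They count tableaux and hives, they are intersection numbers on Grassmannians, and they give the decomposition of the $\gl_n$-module $V_\lambda\otimes V_\mu$. The set of triples on which they are nonzero is completely understood: it is the set of integer points of a polyhedral cone \cite{KT}. Much less is known about the following comparison problem. For which partitions is
\[ s_\nu s_\rho-s_\lambda s_\mu \]
Schur positive? In the language of representations, when does $V_\lambda\otimes V_\mu$ embed in $V_\nu\otimes V_\rho$?

Many sufficient conditions have been conjectured \cite{Oko,FFLP,BM} and proved \cite{LPP}, and McNamara \cite{McN} gave necessary conditions. The central conjecture, due to Lam--Postnikov--Pylyavskyy, was proved for Schur supports by Dobrovolska--Pylyavskyy \cite{DP} and in a special case by Nguyen--Nguyen--Woodruff \cite{NNW}. Speyer \cite{Spe} has now proved it in full; see \cite{LN,CCPS} for further inequalities. In most of these statements, the hypothesis is a piecewise linear condition on the parts. It is therefore natural to hope for a description of all valid statements of this kind.

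In this paper, we show that no effective description exists. Deciding which linear hypotheses imply Schur positivity is as hard as Hilbert's tenth problem. The multiplicities are entirely responsible for this, since the same question for Schur supports is decidable.

\subsection{Cones of quadruples and Schur positivity}

Throughout, $\NN=\{0,1,2,\ldots\}$.

\begin{definition}[Cones of quadruples]\label{def:cone}
A \textit{quadruple of rank $n$} is a point $q=(\lambda,\mu,\nu,\rho)\in\ZZ^{4n}$ consisting of four partitions with at most $n$ parts such that $|\lambda|+|\mu|=|\nu|+|\rho|$. We call $q$ \textit{Schur positive} if $s_\nu s_\rho-s_\lambda s_\mu$ is. A \textit{cone of rank $n$} is the set of all quadruples of rank $n$ that satisfy a given finite system of homogeneous linear inequalities with integer coefficients.
\end{definition}

We say that a Lie algebra $\fg$ is \textit{admissible for rank $n$} if it is $\gl_N$ with $N\geq n$, or one of $\mathfrak{sp}_{2N}$, $\mathfrak{so}_{2N+1}$, $\mathfrak{so}_{2N}$ with $N\geq n+2$. Partitions with at most $n$ parts are then dominant weights of $\fg$. We call $q$ \textit{positive for $\fg$} if $V_\lambda\otimes V_\mu$ is isomorphic to a $\fg$-submodule of $V_\nu\otimes V_\rho$. Being Schur positive is the same as being positive for $\gl_{2n}$.

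\begin{example}\label{ex:LPP}
The hypothesis of Lam--Postnikov--Pylyavskyy is that $\lambda+\mu=\nu+\rho$, and that $\nu_i-\nu_j$ lies weakly between $\lambda_i-\lambda_j$ and $\mu_i-\mu_j$ for all $1\leq i<j\leq n$. Once the relative order of the coordinates of $\lambda-\mu$ is fixed, this defines a cone of rank $n$. Speyer's theorem says that every member of these $n!$ cones is positive for $\gl_n$.
\end{example}

Our main result is the following.

\begin{theorem}\label{thm:main}
There is an integer $n_0$ such that, for every $n\geq n_0$, no algorithm decides whether all members of a given cone of rank $n$ are Schur positive. The same holds with ``Schur positive'' replaced by ``positive for $\fg$'', for any $\fg$ admissible for rank $n$.
\end{theorem}

\subsection{Gluing and Littlewood--Richardson ratios}

Write $c_{\lambda,\mu}^\kappa(\fg)$ for the multiplicity of $V_\kappa$ in the $\fg$-module $V_\lambda\otimes V_\mu$. We measure how far a quadruple is from being positive by its \textit{ratio}
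\[ R_\fg(q)=\max\left\{\frac{c_{\lambda,\mu}^\kappa(\fg)}{c_{\nu,\rho}^\kappa(\fg)}~:~c_{\lambda,\mu}^\kappa(\fg)>0\right\}\in(0,\infty]. \]
Thus $q$ is positive for $\fg$ if and only if $R_\fg(q)\leq 1$.

\begin{definition}[Gluing]\label{def:glue}
Let $q^i=(\lambda^i,\mu^i,\nu^i,\rho^i)$ be a quadruple of rank $n_i\geq1$ for $1\leq i\leq k$. Put
\[ n=n_1+\cdots+n_k,\qquad w=\sum_{i=1}^k\left(|\lambda^i|+|\mu^i|\right),\qquad G=5nk^2w. \]
Given $\alpha^i\in\ZZ^{n_i}$ and an integer $g$, let $[\alpha^\bullet]_g\in\ZZ^n$ be obtained by adding $(k+1-i)g$ to every entry of $\alpha^i$ and concatenating the results in order. We define
\[ \Glue(q^1,\ldots,q^k)=\left([\lambda^\bullet]_{2G-w},~[\mu^\bullet]_{w},~[\nu^\bullet]_{G},~[\rho^\bullet]_{G}\right). \]
\end{definition}

Every part of every $q^i$ is at most $w$, so this is a quadruple of rank $n$. For fixed $n_1,\ldots,n_k$, it is a linear function of $q^1,\ldots,q^k$ with integer coefficients.

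\begin{theorem}\label{thm:glue}
For every $\fg$ admissible for rank $n$, we have
\[ R_\fg\left(\Glue(q^1,\ldots,q^k)\right)=\prod_{i=1}^kR_{\gl_{n_i}}(q^i). \]
\end{theorem}

In particular, a failure of positivity in one block can be repaired by a surplus in another.

\begin{example}\label{ex:glue}
In three variables,
\begin{align*}
s_{42}s_{21}&=s_{63}+s_{621}+s_{54}+2s_{531}+s_{522}+s_{441}+s_{432},\\
s_{42}s_{3}&=s_{72}+s_{63}+s_{621}+s_{54}+s_{531}+s_{522}+s_{441}+s_{432}.
\end{align*}
Hence $q^1=(420,210,420,300)$ has ratio $2$, and $q^2=(531,000,420,210)$ has ratio $1/2$. Here $w=18$ and $G=2160$, and gluing gives
\begin{align*}
\lambda&=(8608,8606,8604,4307,4305,4303), & \mu&=(38,37,36,18,18,18),\\
\nu&=(4324,4322,4320,2164,2162,2160), & \rho&=(4323,4320,4320,2162,2161,2160).
\end{align*}
By Theorem \ref{thm:glue}, $s_\nu s_\rho-s_\lambda s_\mu$ is Schur positive, although $q^1$ is not.
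\end{example}

\subsection{Hilbert's tenth problem}

Undecidability is known for inequalities between homomorphism numbers, by Ioannidis--Ramakrishnan \cite{IR}, between graph densities, by Hatami--Norine \cite{HN}, and between trace polynomials, by Acevedo--Blekherman--Debus--Riener \cite{ABDR}. There, one is free to choose a linear combination with many terms, and a polynomial can be written into its coefficients. Our inequality has only two terms, with coefficients $1$ and $-1$, so the polynomial has to be carried by the linear constraints. The next theorem says that every polynomial can be carried in this way.

\begin{theorem}\label{thm:universal}
Given $F\in\ZZ[x_1,\ldots,x_m]$ with $F(0)=0$, one can compute an integer $n$ and a linear map $\Phi:\ZZ^{m+1}\to\ZZ^{4n}$, together with an integer left inverse, such that $\Phi(\NN^{m+1})$ is a cone of rank $n$ with the following properties. For every $x\in\NN^m$ and every $\fg$ admissible for rank $n$,
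\begin{enumerate}
\item[(i)] if $F(x)\geq0$, then $\Phi(x,t)$ is positive for $\fg$ for all $t\in\NN$;
\item[(ii)] if $F(x)<0$, then $\Phi(x,t)$ is not positive for $\fg$ once $t$ is large enough;
\item[(iii)] $R_\fg(\Phi(x,t))<\infty$ for all $t\in\NN$.
\end{enumerate}
\end{theorem}Property (iii) says that containment of supports holds on the whole cone, whatever $F$ is.

\subsection{Linear criteria and complexity}

The integer $n_0$ that comes out of our proof is very large, but criteria like the one in Example \ref{ex:LPP} are ruled out much earlier.

\begin{theorem}\label{thm:nine}
For $n\geq9$, the set of Schur positive quadruples of rank $n$ is not a finite Boolean combination of rational linear inequalities and congruences.
\end{theorem}

A single quadruple can of course be tested in finite time. Computing one Littlewood--Richardson coefficient is $\#\mathrm P$-complete by Narayanan \cite{Nar}; see Panova \cite{Pan} for unary input. Schur positivity is a condition on all coefficients at once, and gluing lets us isolate one of them.

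\begin{theorem}\label{thm:hard}
Deciding whether a quadruple, written in binary, is Schur positive is $\#\mathrm P$-hard under polynomial-time Turing reductions.
\end{theorem}

In the other direction, the problem in Theorem \ref{thm:main} is decidable for $\gl_n$ with $n\leq3$, and its analogue for Schur supports is decidable in every rank (Proposition \ref{prop:decidable}). We do not determine the smallest $n_0$. Our cones also do not lie in the subspace $\lambda+\mu=\nu+\rho$, and we do not know whether the problem remains undecidable inside that subspace.

\section{Littlewood--Richardson ratios}

\subsection{Parabolic Verma modules}

Fix positive integers $n_1,\ldots,n_k$ with sum $n$, and let $\fg$ be admissible for rank $n$. We write weights of $\fg$ in the standard coordinates $z=(z_1,\ldots,z_N)$. Put $p_i=n_1+\cdots+n_i$ and
\[ \varphi(z)=\sum_{i=1}^k(z_1+\cdots+z_{p_i}). \]
We call the simple roots $e_{p_i}-e_{p_i+1}$ with $p_i<N$ the \textit{cut roots}. The functional $\varphi$ equals $1$ on the cut roots and $0$ on all other simple roots. Its sign on the roots therefore defines a parabolic decomposition
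\[ \fg=\fu^-\oplus\fl\oplus\fu,\qquad \fl=\gl_{n_1}\oplus\cdots\oplus\gl_{n_k}\oplus\fg', \]
where $\fg'$ is the classical algebra of the same type as $\fg$ on the last $N-n$ coordinates.

For a dominant weight $\alpha$ of $\fg$, let $W_\alpha$ be the irreducible $\fl$-module with highest weight $\alpha$. Let $\gap(\alpha)$ be the minimum of $\alpha_p-\alpha_{p+1}$ over the cut roots $e_p-e_{p+1}$, or $\infty$ if there are none. Finally, define
\[ m_{\alpha,\beta}^\kappa=\text{the multiplicity of $W_\kappa$ in }W_\alpha\otimes W_\beta\otimes\Sym(\fu^-). \]
This is finite because $\varphi$ is negative on the weights of $\fu^-$.

The following lemma is a standard consequence of the theory of parabolic Verma modules, and we include its proof.

\begin{lemma}\label{lem:stable}
For dominant weights $\alpha,\beta,\kappa$, we have $c_{\alpha,\beta}^\kappa(\fg)\leq m_{\alpha,\beta}^\kappa$. Equality holds whenever
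\[ \varphi(\alpha+\beta-\kappa)\leq\min(\gap(\alpha),\gap(\beta)). \]
\end{lemma}

\begin{proof}
Let $M_\alpha=U(\fg)\otimes_{U(\fl\oplus\fu)}W_\alpha$, with highest weight vector $v$. Grade $M_\alpha$ and its quotient $V_\alpha$ by \textit{depth}, where the weight $z$ has depth $\varphi(\alpha-z)\geq0$. Grade tensor products by total depth.

By the usual presentation of $V_\alpha$ \cite[Section 21.4]{Hum}, the kernel of $M_\alpha\to V_\alpha$ is generated by the vectors $f_p^{\,\alpha_p-\alpha_{p+1}+1}v$, one for each cut root, where $f_p$ is the corresponding lowering operator. Indeed, the relations for the other simple roots already hold in $W_\alpha$. These vectors are killed by all raising operators, so the kernel lies in depth greater than $\gap(\alpha)$. Hence the surjection
\[ M_\alpha\otimes M_\beta\longrightarrow V_\alpha\otimes V_\beta \]
is bijective in depth at most $\min(\gap(\alpha),\gap(\beta))$.

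Now apply the functor $X\mapsto X/\fu^-X$. Since $\fu^-$ increases depth, the depth $j$ part of $X/\fu^-X$ depends only on the part of $X$ of depth at most $j$. We obtain a surjection of $\fl$-modules that is bijective in the same range of depths.

We have $V_\kappa/\fu^-V_\kappa\cong W_\kappa$, so the target contains $W_\kappa$ exactly $c_{\alpha,\beta}^\kappa(\fg)$ times, all in depth $\varphi(\alpha+\beta-\kappa)$. On the other hand, $M_\alpha\otimes M_\beta$ is a free $U(\fu^-)$-module on $W_\alpha\otimes M_\beta$. By the Poincar\'e--Birkhoff--Witt theorem, the source is thus isomorphic to $W_\alpha\otimes W_\beta\otimes\Sym(\fu^-)$. Both claims follow.
\end{proof}

\subsection{Gluing}

We keep the notation of Definition \ref{def:glue} and write
\[ (\lambda,\mu,\nu,\rho)=\Glue(q^1,\ldots,q^k). \]
The shifts of $\lambda$ and $\mu$ add up to $2G$, and so do those of $\nu$ and $\rho$. Therefore, if $\chi$ is the one-dimensional $\fl$-module of weight $[0^\bullet]_{2G}$, then
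\begin{equation}\label{eq:levi}
W_\lambda\otimes W_\mu\cong\chi\otimes\mathop{\boxtimes}_{i=1}^k\left(V_{\lambda^i}\otimes V_{\mu^i}\right),\qquad
W_\nu\otimes W_\rho\cong\chi\otimes\mathop{\boxtimes}_{i=1}^k\left(V_{\nu^i}\otimes V_{\rho^i}\right),
\end{equation}
where $\fg'$ acts trivially. Also, $\lambda+\mu$ and $\nu+\rho$ have the same sum on each block, so
\begin{equation}\label{eq:phi}
\varphi(\lambda+\mu)=\varphi(\nu+\rho).
\end{equation}

\begin{repthm}{\ref{thm:glue}}
For every $\fg$ admissible for rank $n$, we have
\[ R_\fg\left(\Glue(q^1,\ldots,q^k)\right)=\prod_{i=1}^kR_{\gl_{n_i}}(q^i). \]
\end{repthm}

\begin{proof}
Let $r$ be the product on the right. The theorem is the combination of two facts proved below:
\begin{enumerate}
\item the ratio $r$ is attained by a component of $V_\lambda\otimes V_\mu$ of depth zero (Lemma \ref{lem:lower}),
\item no component has a larger ratio (Lemma \ref{lem:upper}). \qedhere
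\end{enumerate}
\end{proof}

The factorization used in the first lemma is a well-known special case of the reduction rules in \cite{KTT,Roth}.

\begin{lemma}\label{lem:lower}
We have $R_\fg(\lambda,\mu,\nu,\rho)\geq r$.
\end{lemma}

\begin{proof}
For each $i$, choose $\kappa^i$ attaining the maximum in the definition of $R_{\gl_{n_i}}(q^i)$. Then $|\kappa^i|=|\lambda^i|+|\mu^i|\leq w$, so $\kappa=[\kappa^\bullet]_{2G}$ is a partition, and $\varphi(\kappa)$ equals both sides of \eqref{eq:phi}. The equality case of Lemma \ref{lem:stable} thus applies to both products, and only the constants in $\Sym(\fu^-)$ contribute. By \eqref{eq:levi},
\[ c_{\lambda,\mu}^\kappa(\fg)=\prod_{i=1}^kc_{\lambda^i,\mu^i}^{\kappa^i}>0,\qquad c_{\nu,\rho}^\kappa(\fg)=\prod_{i=1}^kc_{\nu^i,\rho^i}^{\kappa^i}. \]
The quotient of these numbers is $r$.
\end{proof}

The upper bound is the reason for the unequal shifts in Definition \ref{def:glue}. The partition $\mu$ is small, so all components of $V_\lambda\otimes V_\mu$ have small depth. Both $\nu$ and $\rho$ have large gaps, so Lemma \ref{lem:stable} computes $V_\nu\otimes V_\rho$ exactly at these depths.

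\begin{lemma}\label{lem:upper}
We have $R_\fg(\lambda,\mu,\nu,\rho)\leq r$.
\end{lemma}

\begin{proof}
We may assume that $r<\infty$. By \eqref{eq:levi}, the multiplicity of any irreducible $\fl$-module in $W_\lambda\otimes W_\mu$ is at most $r$ times its multiplicity in $W_\nu\otimes W_\rho$. Tensoring with $\Sym(\fu^-)$ preserves this inequality. Hence, for every $\kappa$,
\begin{equation}\label{eq:chain}
c_{\lambda,\mu}^\kappa(\fg)\leq m_{\lambda,\mu}^\kappa\leq r\,m_{\nu,\rho}^\kappa.
\end{equation}

Suppose that $c_{\lambda,\mu}^\kappa(\fg)>0$. Then $z=\kappa-\lambda$ is a weight of $V_\mu$. It lies in the convex hull of the Weyl group orbit of $\mu$, so $\sum_j|z_j|\leq|\mu|$. We also have $|\mu|\leq w+nkw\leq 2nkw$. Using \eqref{eq:phi}, we get
\[ \varphi(\nu+\rho-\kappa)=\varphi(\mu)-\varphi(z)\leq2k|\mu|\leq4nk^2w\leq G-w. \]
All parts of the $\nu^i$ and $\rho^i$ are at most $w$, so $\gap(\nu)$ and $\gap(\rho)$ are at least $G-w$. By Lemma \ref{lem:stable}, $m_{\nu,\rho}^\kappa=c_{\nu,\rho}^\kappa(\fg)$, and \eqref{eq:chain} gives the result.
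\end{proof}

\subsection{Two quadruples of rank three}

Next, we stretch the two quadruples of Example \ref{ex:glue}. For $a\in\NN$, let
\begin{align*}
U(a)&=\big((4a,2a,0),~(2a,a,0),~(4a,2a,0),~(3a,0,0)\big),\\
D(a)&=\big((5a,3a,a),~(0,0,0),~(4a,2a,0),~(2a,a,0)\big).
\end{align*}

\begin{lemma}\label{lem:gadget}
We have $R_{\gl_3}(U(a))=a+1$ and $R_{\gl_3}(D(a))=1/(a+1)$.
\end{lemma}

\begin{proof}
Let $\alpha=(4a,2a,0)$ and $\beta=(2a,a,0)$. If $V_\kappa$ occurs in $V_\alpha\otimes V_\beta$, then $\kappa=\alpha+z$ for a weight $z$ of $V_\beta$. Such a weight satisfies $0\leq z_j\leq2a$ and $z_1+z_2+z_3=3a$.

For any $z$ with these properties, $\kappa=\alpha+z$ is a partition and $\kappa/\alpha$ is a horizontal strip. Hence $s_{\kappa/\alpha}=h_{z_1}h_{z_2}h_{z_3}$, and
\[ c_{\alpha,(3a)}^\kappa=1,\qquad c_{\alpha,\beta}^\kappa=K_{\beta,z}. \]
The Kostka number $K_{\beta,z}$ counts Gelfand--Tsetlin patterns with top row $\beta$, bottom entry $z_1$, and middle row $(z_1+z_2-j,\,j)$. Since $0\leq j\leq a$, there are at most $a+1$ of them. When $z=(a,a,a)$, every such $j$ is allowed. Thus the largest value of $c_{\alpha,\beta}^\kappa$ is $a+1$, and it is attained at $\kappa=(5a,3a,a)$. This proves both formulas.
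\end{proof}

For $a\in\NN^k$ and $b\in\NN^\ell$, define
\[ \Psi(a;b)=\Glue\big(U(a_1),\ldots,U(a_k),D(b_1),\ldots,D(b_\ell)\big). \]
This quadruple has rank $3(k+\ell)$ and depends linearly on $(a,b)$, with integer coefficients. If $\mu$ is its second partition, then
\begin{equation}\label{eq:recover}
a_i=\mu_{3i-2}-\mu_{3i-1}\qquad(1\leq i\leq k).
\end{equation}
Theorem \ref{thm:glue} and Lemma \ref{lem:gadget} give the following.

\begin{corollary}\label{cor:product}
For every $\fg$ admissible for rank $3(k+\ell)$,
\[ R_\fg(\Psi(a;b))=\frac{(a_1+1)\cdots(a_k+1)}{(b_1+1)\cdots(b_\ell+1)}. \]
\end{corollary}

\section{Hilbert's tenth problem}

\subsection{Products of linear forms}

By Corollary \ref{cor:product}, it remains to express the sign of a polynomial as an inequality between two products of linear forms. We do this with finite differences of the logarithm, in the spirit of Prouhet's construction of sets with equal power sums.

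\begin{definition}
For real numbers $u>0$ and $y_1,\ldots,y_r\geq0$, where $r\geq1$, let
\begin{equation}\label{eq:Lambda}
\Lambda(u;y_1,\ldots,y_r)=\sum_{S\subseteq\{1,\ldots,r\}}(-1)^{|S|-1}\log\Big(u+\sum_{i\in S}y_i\Big).
\end{equation}
\end{definition}

\begin{example}
We have
\[ \Lambda(u;x,y)=\log\frac{(u+x)(u+y)}{u(u+x+y)}=\log\left(1+\frac{xy}{u(u+x+y)}\right). \]
For large $u$, this is approximately $xy/u^2$.
\end{example}

In general, $(-1)^{r-1}\Lambda$ is an $r$-fold finite difference of $\log u$, whose $r$th derivative is $(-1)^{r-1}(r-1)!\,u^{-r}$. Applying the fundamental theorem of calculus $r$ times gives
\begin{equation}\label{eq:integral}
\Lambda(u;y_1,\ldots,y_r)=(r-1)!\,y_1\cdots y_r\int_{[0,1]^r}\frac{ds_1\cdots ds_r}{(u+s_1y_1+\cdots+s_ry_r)^r}.
\end{equation}

\begin{proposition}\label{prop:forms}
Given $F\in\ZZ[x_1,\ldots,x_m]$ with $F(0)=0$, one can compute homogeneous linear forms $a_1,\ldots,a_k,b_1,\ldots,b_k$ in $x_1,\ldots,x_m,t$, with coefficients in $\NN$, that have the following property. For $x\in\NN^m$, the inequality
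\begin{equation}\label{eq:forms}
\prod_{i=1}^k\big(a_i(x,t)+1\big)\leq\prod_{i=1}^k\big(b_i(x,t)+1\big)
\end{equation}
holds for all $t\in\NN$ if $F(x)\geq0$, and fails for all sufficiently large $t$ if $F(x)<0$.
\end{proposition}

\begin{proof}
Choose $d\geq1$ and write $F=\sum_\gamma f_\gamma x^\gamma$, summed over exponent vectors with $1\leq|\gamma|\leq d$. Put
\[ \|F\|=\sum_\gamma|f_\gamma|,\qquad K=2^{d+1}d\,\|F\|,\qquad\varepsilon=\frac1{d!}, \]
\[ \sigma=x_1+\cdots+x_m,\qquad u=t+(d+1)\sigma+\varepsilon. \]
Let $y^\gamma$ be the list of length $d$ that begins with the $|\gamma|$ variables of the monomial $x^\gamma$, with repetitions, and ends with $d-|\gamma|$ copies of $\varepsilon$. Define
\[ E(x,t)=\sum_\gamma f_\gamma\,(d!)^{d-|\gamma|}\,\Lambda(u;y^\gamma)+K\,\Lambda(u;\underbrace{\sigma,\ldots,\sigma}_{d+1}). \]
The sum over $\gamma$ approximates a positive multiple of $F(x)$, and the last term absorbs the error. The proposition follows from two facts:
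\begin{enumerate}
\item $E$ is the logarithm of the right side of \eqref{eq:forms} divided by the left side, for suitable forms $a_i,b_i$ (Lemma \ref{lem:E-forms}),
\item $E$ has the required sign (Lemma \ref{lem:E-sign}). \qedhere
\end{enumerate}
\end{proof}

\begin{lemma}\label{lem:E-forms}
One can compute homogeneous linear forms $a_i,b_i$ with coefficients in $\NN$ such that
\[ E=\sum_{i=1}^k\log(b_i+1)-\sum_{i=1}^k\log(a_i+1). \]
\end{lemma}

\begin{proof}
Expand every $\Lambda$ by \eqref{eq:Lambda}. This writes $E$ as an integer combination of terms $\log(L+j\varepsilon)$, where $L$ is a homogeneous linear form in $(x,t)$ with coefficients in $\NN$ and $1\leq j\leq d$. Since $d!/j$ is an integer, we may write
\[ \log(L+j\varepsilon)=\log\left(\tfrac{d!}{j}L+1\right)+\log(j\varepsilon), \]
and the form $\frac{d!}{j}L$ has coefficients in $\NN$.

In each $\Lambda$, the first entry of the list is a variable or $\sigma$, because $|\gamma|\geq1$. Adding or removing the index $1$ from $S$ therefore pairs up terms with opposite signs and the same $j$. So the constants $\log(j\varepsilon)$ cancel, and there are equally many positive and negative terms. Let the $b_i$ be the forms in the positive terms and the $a_i$ those in the negative terms, listed with multiplicity.
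\end{proof}

\begin{lemma}\label{lem:E-sign}
Let $x\in\NN^m$. If $F(x)\geq0$, then $E(x,t)\geq0$ for all $t\in\NN$. If $F(x)<0$, then $E(x,t)<0$ for all sufficiently large $t$.
\end{lemma}

\begin{proof}
If $x=0$, then $F(x)=0$, and $E=0$ by \eqref{eq:integral}. Assume $x\neq0$, so that $\sigma\geq1$. Every entry of $y^\gamma$ is then at most $\sigma$, and $x^\gamma\leq\sigma^d$. Put
\[ B=d!\,\sigma^{d+1}u^{-d-1}. \]

The product of the entries of $y^\gamma$ is $\varepsilon^{d-|\gamma|}x^\gamma$. For $0\leq z\leq d\sigma$, the mean value theorem gives $|(u+z)^{-d}-u^{-d}|\leq d^2\sigma u^{-d-1}$. Hence, by \eqref{eq:integral},
\[ \left|(d!)^{d-|\gamma|}\,\Lambda(u;y^\gamma)-(d-1)!\,x^\gamma u^{-d}\right|\leq dB. \]
Since $(d+1)\sigma\leq u$, formula \eqref{eq:integral} also gives
\[ 2^{-d-1}B\leq\Lambda(u;\sigma,\ldots,\sigma)\leq B. \]
We chose $K$ so that $2^{-d-1}K=d\,\|F\|$. Summing these estimates, we obtain
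\[ 0\leq E(x,t)-(d-1)!\,F(x)\,u^{-d}\leq\big(K+d\,\|F\|\big)B. \]
The lower bound proves the first claim. For fixed $x$, we have $B=O(u^{-d-1})$ as $t\to\infty$, so the upper bound proves the second.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:universal}]
Take the forms of Proposition \ref{prop:forms}, and append $x_1,\ldots,x_m,t$ to both the list of the $a_i$ and the list of the $b_i$. This does not affect \eqref{eq:forms}. Let
\[ \Phi(x,t)=\Psi\big(a(x,t);\,b(x,t)\big). \]
Properties (i)--(iii) follow from Corollary \ref{cor:product} and Proposition \ref{prop:forms}.

Because of the appended forms, \eqref{eq:recover} provides an integer linear map $\Xi$ with $\Xi(\Phi(x,t))=(x,t)$. Thus $\Phi(\NN^{m+1})$ is exactly the set of quadruples $q$ with $q=\Phi(\Xi(q))$ and $\Xi(q)\geq0$. This is a cone in the sense of Definition \ref{def:cone}.
\end{proof}

\subsection{Undecidability}

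We use the negative solution of Hilbert's tenth problem in the following form.

\begin{theorem}[Davis--Putnam--Robinson--Matiyasevich; see \cite{Mat}]\label{thm:MRDP}
For every recursively enumerable set $S\subseteq\NN$, there is a polynomial $P\in\ZZ[y,z_1,\ldots,z_r]$ such that $a\in S$ if and only if $P(a,z)=0$ for some $z\in\NN^r$.
\end{theorem}

\begin{repthm}{\ref{thm:main}}
There is an integer $n_0$ such that, for every $n\geq n_0$, no algorithm decides whether all members of a given cone of rank $n$ are Schur positive. The same holds with ``Schur positive'' replaced by ``positive for $\fg$'', for any $\fg$ admissible for rank $n$.
\end{repthm}

\begin{proof}
Fix a recursively enumerable set $S$ that is not recursive, and let $P$ be as in Theorem \ref{thm:MRDP}. Put
\[ F(x_0,y,z)=x_0\left((x_0-1)^2+P(y,z)^2-1\right). \]
Then $F(0)=0$. At a point of $\NN^{r+2}$, we have $F<0$ if and only if $x_0=1$ and $P(y,z)=0$.

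Let $n_0$ and $\Phi$ be the rank and the map that Theorem \ref{thm:universal} attaches to $F$. For $a\in\NN$, define
\[ C_a=\left\{\Phi(x_0,y,z,t)~:~(x_0,y,z,t)\in\NN^{r+3},~y=ax_0\right\}. \]
The coordinates $x_0$ and $y$ are integer linear functions of the quadruple. So $C_a$ is a cone of rank $n_0$, whose inequalities can be computed from $a$.

Let $\fg$ be admissible for rank $n_0$. If $a\notin S$, then $F\geq0$ at every point with $y=ax_0$, and all members of $C_a$ are positive for $\fg$. If $a\in S$, then $F(1,a,z)<0$ for some $z$, and the member $\Phi(1,a,z,t)$ of $C_a$ is not positive for $\fg$ when $t$ is large. An algorithm for our problem would therefore decide membership in $S$.

Finally, for $n\geq n_0$, we regard $C_a$ as a cone of rank $n$ by appending zero parts. Any $\fg$ admissible for rank $n$ is admissible for rank $n_0$, and Schur positivity is the case $\fg=\gl_{2n}$.
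\end{proof}

\begin{corollary}
If ZFC is consistent, then there is a cone of rank $n_0$ whose members are all Schur positive, but for which ZFC does not prove this.
\end{corollary}

\begin{proof}
Let $T$ be the set of $a$ for which ZFC proves that all members of $C_a$ are Schur positive. It is recursively enumerable. A counterexample to Schur positivity is verified by a finite computation, so consistency gives $T\subseteq\NN\setminus S$. The set $\NN\setminus S$ is not recursively enumerable, so it contains some $a\notin T$. The cone $C_a$ is as required.
\end{proof}

\section{Linear criteria and complexity}

Recall that Presburger arithmetic is the first-order theory of $(\ZZ,+,\leq)$. It is decidable, and the subsets of $\NN$ that it defines are eventually periodic \cite[Section 3.2]{End}.

\begin{repthm}{\ref{thm:nine}}
For $n\geq9$, the set of Schur positive quadruples of rank $n$ is not a finite Boolean combination of rational linear inequalities and congruences.
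\end{repthm}

\begin{proof}
Otherwise, this set would be definable in Presburger arithmetic. So would its preimage under the linear map $(a,b)\mapsto\Psi(a,a;b)$, which has values of rank $9$. By Corollary \ref{cor:product}, this preimage is
\[ \{(a,b)\in\NN^2~:~(a+1)^2\leq b+1\}. \]
Taking the least $b$ for each $a$, we could define the set of positive squares, which is not eventually periodic.
\end{proof}

\begin{repthm}{\ref{thm:hard}}
Deciding whether a quadruple, written in binary, is Schur positive is $\#\mathrm P$-hard under polynomial-time Turing reductions.
\end{repthm}

\begin{proof}
Let $\alpha,\beta,\kappa$ be partitions with at most $n$ parts and $|\kappa|=|\alpha|+|\beta|$. The quadruple $q=(\kappa,0,\alpha,\beta)$ has $R_{\gl_n}(q)=1/c_{\alpha,\beta}^\kappa$. By Theorem \ref{thm:glue} and Lemma \ref{lem:gadget}, the quadruple $\Glue(U(a),q)$ is Schur positive if and only if $a+1\leq c_{\alpha,\beta}^\kappa$. It can be written down in polynomial time.

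A Littlewood--Richardson tableau is determined by the number of copies of each letter in each row, so $c_{\alpha,\beta}^\kappa\leq(|\kappa|+1)^{n^2}$. Binary search on $a$ thus computes $c_{\alpha,\beta}^\kappa$ with polynomially many tests of Schur positivity. Computing $c_{\alpha,\beta}^\kappa$ from binary input is $\#\mathrm P$-complete \cite{Nar}.
\end{proof}

We end with two cases in which the problem of Theorem \ref{thm:main} does have an algorithmic solution.

\begin{proposition}\label{prop:decidable}
Given a cone $C$ of rank $n$, one can decide
\begin{enumerate}
\item[(i)] whether, for all members of $C$, every Schur function appearing in $s_\lambda s_\mu$ also appears in $s_\nu s_\rho$;
\item[(ii)] when $n\leq3$, whether all members of $C$ are positive for $\gl_n$.
\end{enumerate}
\end{proposition}

\begin{proof}
Record a Littlewood--Richardson tableau of shape $\kappa/\lambda$ and content $\mu$ by the numbers $t_{ij}$ of letters $j$ in row $i$. The conditions on the tableau are linear equations and inequalities in the $t_{ij}$ and the parts of $\lambda,\mu,\kappa$. Only partitions $\kappa$ with at most $2n$ parts are relevant. So ``$c_{\lambda,\mu}^\kappa>0$'' is a formula of Presburger arithmetic, and the statement in (i) is a sentence of that theory.

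For (ii), $\kappa$ has at most three parts. The numbers $t_{ij}$ vanish for $j>i$, and the others are linear functions of $t_{21}$ and of $\lambda,\mu,\kappa$, with integer coefficients. The allowed values of $t_{21}$ thus form an interval of integers. Its endpoints are definable in Presburger arithmetic, and hence so is its cardinality $c_{\lambda,\mu}^\kappa$. The statement in (ii) is again a Presburger sentence.
\end{proof}

\end{document}
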